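\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\medskip\noindent\textbf{#1:}\ }
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}

\begin{document}

\title{On tracking error, relative entropy and the phase transition for a
random walk in additive Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple random walk on $\ZZ^d$ is observed through a sequence of images, each
of which is white Gaussian noise plus a spike of height $\beta$ at the position
of the walk. It is shown, in every dimension, that the walk can be tracked with
bounded error if and only if $\beta$ exceeds the critical inverse temperature
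$\beta_c$ of the directed polymer. Above $\beta_c$ the error has exponential
tails, uniformly in time. At and below $\beta_c$ the mean square error is
asymptotically the same as with no images. The overlap of the posterior with
the true path is smooth away from $\beta_c$. For $d\ge3$ it vanishes at
$\beta_c$ to infinite order, in contrast with its jump on a tree. The
weak-signal asymptotics for $d=1,2$ are also derived.
\end{abstract}

\section{Introduction}

Let $S_k$, $k\ge0$, be the simple random walk on $\ZZ^d$ started at the origin.
At each time $k\ge1$ an observer receives the image
\begin{equation}\label{model}
Y(k,x)=\beta\,\one\{S_k=x\}+\omega(k,x),\qquad x\in\ZZ^d,
\end{equation}
where $\beta>0$ and the $\omega(k,x)$ are standard normal variables, independent
of each other and of the walk. The number of sites which the walk may occupy
grows with $k$ while the signal energy per image stays fixed. The tracking
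problem is to decide for which $\beta$ the observer can nevertheless follow the
walk forever. Two quantities measure the success: the mean square error of the
estimated position, and the overlap, that is, the fraction of time which a path
drawn from the posterior spends on the true path.

A phase transition in a problem of this type was found, on a tree, by Yuille and
Coughlan \cite{YC}. Kim and Lamacraft \cite{KL} called the model the
\emph{planted directed polymer}. They found that on a tree the overlap jumps
from zero to one, and they gave numerical and heuristic evidence that on $\ZZ$
there is no transition. The detection of a hidden path, as distinct from its
estimation, was studied in \cite{ACHZ}. To our knowledge the tracking threshold
on $\ZZ^d$, the size of the error above it and the order of the transition have
not been established.

The likelihood ratio of \eqref{model} with respect to pure noise is the
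partition function of the directed polymer, and the law of the images is the
size-biased law of the polymer environment (cf.\ \cite{Bi}). The polymer has a
critical point $\beta_c$, which is now known to be sharp \cite{JL1}, \cite{JL2}.
These results concern typical pure noise. Above $\beta_c$ the law of the images
is singular with respect to that of the noise, so properties of the posterior do
not carry over from one law to the other.

The aim of this paper is to solve the tracking problem in every dimension. Write
$e(\beta)$ for the supremum over time of the causal mean square error and
$q(\beta)$ for the limiting non-causal overlap. We prove the following.
\begin{enumerate}
\item[(i)] $e(\beta)<\infty$ if and only if $\beta>\beta_c$, and then the error
has a bounded exponential moment. For $\beta\le\beta_c$ the mean square error at
time $n$ is $(1-o(1))n$.
\item[(ii)] $q(\beta)>0$ if and only if $\beta>\beta_c$. The function $q$ is
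infinitely differentiable on $(\beta_c,\infty)$, and for $d\ge3$ it tends to zero
at $\beta_c$ faster than any power.
\item[(iii)] As $\beta\to0$, $q\asymp\beta^2$ and $e=\beta^{-4+o(1)}$ for $d=1$,
while $\beta^2\log q\to-\pi$ and $\beta^2\log e\to\pi$ for $d=2$.
\end{enumerate}
The link between the two laws is the relative entropy rate of the images, which
controls both the causal and the non-causal overlap. It is compared in both
directions with the polymer free energy. The known theorems on the polymer enter
through this comparison and, for $\beta\le\beta_c$, through absolute continuity.

Section~2 fixes the notation and section~3 states the results which are quoted
without proof. The comparison is derived in section~4. Statements (i), (ii) and
(iii) are proved in sections~5, 6 and~7 respectively.

\section{The likelihood ratio and the posterior}

\noindent\textbf{A.}\quad Set $\lambda=\beta^2$. We write $P,E$ for probability
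and expectation in the model \eqref{model}, and $P_0,E_0$ for the case
$Y=\omega$. Let $Y^n$ be the finite collection of the $Y(k,x)$, $k\le n$, at
sites which the walk can reach. A nearest neighbour path $\gamma$ on the time
interval $[s,t]$ is given the weight
$$
w(\gamma)=(2d)^{-(t-s)}\exp\sum_{k=s+1}^t
\Bigl(\beta Y(k,\gamma_k)-\frac\lambda2\Bigr).
$$
Let $Z_{s,t}(x,y)$ be the total weight of the paths from $x$ at time $s$ to $y$
at time $t$, and let $W_n=\sum_yZ_{0,n}(0,y)$. For nonnegative $\varphi$, the
formula for the density of a shifted Gaussian vector gives
\begin{equation}\label{bayes}
E\varphi\bigl(Y^n,(S_k)_{k\le n}\bigr)
=E_0\sum_\gamma w(\gamma)\varphi(Y^n,\gamma),
\end{equation}
the sum being over the paths on $[0,n]$ which start at $0$. Thus $W_n$ is the
likelihood ratio of $Y^n$ and $\mu_n(\gamma)=w(\gamma)/W_n$ is the posterior.
We denote by $S'$ a sample from $\mu_n$. Given $Y^n$, the paths $S$ and $S'$ are
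independent with law $\mu_n$. In particular $S'$, taken alone, is a simple random
walk.

\bigskip\noindent\textbf{B.}\quad Put $Z_{s,t}=Z_{s,t}(S_s,S_t)$. Then
\begin{equation}\label{super}
Z_{0,n+m}\ge Z_{0,n}Z_{n,n+m}.
\end{equation}
The last factor is a function of the increments of $S$ after time $n$ and of the
later noise seen from $S_n$. Under $P$ it is therefore independent of $Z_{0,n}$
and has the law of $Z_{0,m}$. By \eqref{bayes}, summing over the reachable $y$,
\begin{equation}\label{neg}
EZ_{0,n}^{-\theta}=E_0\sum_yZ_{0,n}(0,y)^{1-\theta}.
\end{equation}
Consequently
\begin{equation}\label{mom}
EZ_{0,n}^{-1}\le(2n+1)^d,\qquad
EZ_{0,n}\le EW_n=E_0W_n^2\le e^{\lambda n}.
\end{equation}

\bigskip\noindent\textbf{C.}\quad For $k\le n$ define
$$
\hat S_{k,n}=E(S_k|Y^n),\qquad
q_{k,n}=P(S'_k=S_k)=E\sum_x\mu_n(\gamma_k=x)^2 .
$$
The case $k=n$ is the causal one. The quantities to be studied are
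$$
e(\beta)=\sup_nE|S_n-\hat S_{n,n}|^2,\qquad
q(\beta)=\lim_{n\to\infty}\frac1n\sum_{k=1}^nq_{k,n};
$$
the existence of the limit is part of Proposition~\ref{overlap}. The relative
entropy of the images and the polymer free energy are
$$
D_n=E\log W_n,\qquad F(\beta)=\lim_{n\to\infty}\frac1nE_0\log W_n .
$$
Unless stated otherwise, $c$ and $C$ denote positive constants which depend only
on $d$ and on an upper bound for $\beta$.

\section{A short review of known results}

\noindent\textsl{(a) The Gaussian channel}

Let $x$ be a bounded random vector and $y=\sqrt\lambda\,x+\omega$, with $\omega$
an independent standard Gaussian vector. Let $D$ be the relative entropy of the
law of $y$ with respect to that of $\omega$. Then (\cite{GSV}; this form is in
section~5 of \cite{Za})
\begin{equation}\label{gsv}
I(x;y)=\frac\lambda2E|x|^2-D,\qquad
\frac{dD}{d\lambda}=\frac12E|E(x|y)|^2,
\end{equation}
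and $E|E(x|y)|^2$ is nondecreasing in $\lambda$. Taking for $x$ the indicator
vector of the path, we see that $D_n$ is nondecreasing and convex in $\lambda$,
with
\begin{equation}\label{area}
\frac{dD_n}{d\lambda}=\frac12\sum_{k=1}^nq_{k,n}.
\end{equation}

\noindent\textsl{(b) The polymer}

The sequence $E_0\log W_n$ is superadditive, so $E_0\log W_n\le nF(\beta)\le0$.
We use the following theorems for the standard Gaussian environment; cf.\
\cite{Co} for background.
\begin{enumerate}
\item[(P1)] There is $\beta_c\in[0,\infty)$ such that $F(\beta)<0$ exactly when
$\beta>\beta_c$ \cite{CY}. It is zero for $d=1,2$ \cite{CV}, \cite{La1}, and
positive for $d\ge3$.
\item[(P2)] If $d\ge3$ and $\beta\le\beta_c$, then $\lim W_n>0$ a.s.\ $P_0$
\cite{JL1}, \cite{JL2}. In that case $W_n$ is uniformly integrable, and the law of
$\gamma_n/\sqrt n$ under $\mu_n$ converges in $P_0$-probability to the centered
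normal law with covariance $I/d$ \cite{CY}.
\item[(P3)] If $d\ge3$, then $|F(\beta_c+u)|=o(u^r)$ as $u\downarrow0$, for every
$r$ \cite{La2}.
\item[(P4)] If $d=2$, then $\beta^2\log|F(\beta)|\to-\pi$ as $\beta\to0$
\cite{BL}.
\end{enumerate}

\section{Relations between the relative entropy and the free energy}

Given $Y^n$, the law of the next $m$ images is a mixture of translates of the law
of $Y^m$. Relative entropy is convex, hence $D_{n+m}\le D_n+D_m$, and
$$
f(\beta)=\lim_n\frac{D_n}n=\inf_n\frac{D_n}n\in[0,\lambda/2]
$$
exists. It is nondecreasing and convex in $\lambda$. When $f>0$, call an integer
$m\ge1$ \emph{admissible} if $mf\ge1+d\log(2m+1)$, and set
\begin{equation}\label{ell}
M_m=2+d\log(2m+1)+\log E_0W_m^2,\qquad
\ell=\min_{m\ \mathrm{admissible}}mM_m^2 .
\end{equation}
The number $\ell\ge4$ will serve as a correlation length.

\begin{proposition}\label{compare}
(a) For all $n\ge1$,
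\begin{equation}\label{sandwich}
nf\le D_n\le nf+d\log(2n+1),\qquad E\log Z_{0,n}\ge nf-d\log(2n+1).
\end{equation}
(b) For $0<\beta'<\beta$, $\lambda'=\beta'^2$ and all $n\ge1$,
\begin{equation}\label{Fupper}
n|F(\beta')|\le2+6\bigl(1+D_n(\beta)\bigr)
\sqrt{\frac{\lambda'}{\lambda-\lambda'}} .
\end{equation}
(c) If $f>0$, then $\ell\le Cf^{-6}$, and for some $\theta\in(0,1/2)$
\begin{equation}\label{tail}
EZ_{0,n}^{-\theta}\le2e^{-n/(16\ell)},\qquad n\ge1 .
\end{equation}
Moreover $|F(\beta)|\ge1/(16\ell)$.\\
(d) $f(\beta)>0$ if and only if $\beta>\beta_c$.
\end{proposition}

\paragraph{Remark 1:} The block argument for (c) is a quantitative form of the
finite volume criterion of \cite{CV}. The proof of (b) uses Talagrand's
combination of convexity and Gaussian concentration, which was applied to
polymers in \cite{CH}. There the gradient is controlled by a second moment
assumption. Here it is controlled by \eqref{area}.

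\medskip
We first isolate an elementary estimate.

\begin{lemma}\label{small}
If $E\xi\ge1$ and $Ee^{|\xi|}\le e^M$ with $M\ge2$, then
$Ee^{-\theta\xi}\le e^{-\theta/2}$ for $\theta=1/(8M^2)$.
\end{lemma}

\pf{Proof of Lemma}
We have $e^{-\theta\xi}\le1-\theta\xi+\frac12\theta^2\xi^2e^{\theta|\xi|}$. Since
$y^2\le e^y$ for $y\ge0$ and $\theta\le1/M$, we also have
$\xi^2e^{\theta|\xi|}\le M^2e^{2|\xi|/M}$. By Jensen's inequality
$Ee^{2|\xi|/M}\le e^2$. Hence
$Ee^{-\theta\xi}\le1-\theta+\theta e^2/16\le1-\theta/2$. \qed

\pf{Proof of Proposition}
(a) The ratio $Z_{0,n}/W_n$ is the posterior probability of the true endpoint.
Therefore
$$
E\log Z_{0,n}=D_n-H(S_n|Y^n)\ge D_n-d\log(2n+1).
$$
By \eqref{super}, $jE\log Z_{0,n}\le E\log Z_{0,jn}\le D_{jn}$ for every $j$, so
$E\log Z_{0,n}\le nf$. Together with $D_n\ge nf$ this yields \eqref{sandwich}.

(b) Write $D=D_n(\beta)$. In the rest of this part $W_n$ and $\mu_n$ are formed
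with the parameter $\beta'$, and $P'$ is the law of the images at $\beta'$. Set
$$
R=\sum_{k=1}^n\sum_x\mu_n(\gamma_k=x)^2 .
$$
By \eqref{area} and convexity, the $P'$-mean of $R$ is at most
$2D/(\lambda-\lambda')$. Also $P'(W_n<1/4)\le1/4$, because $W_n=dP'/dP_0$. Thus
the set
$$
B=\Bigl\{W_n\ge\frac14,\quad R\le\frac{8D}{\lambda-\lambda'}\Bigr\}
$$
has $P'(B)\ge1/2$. The data processing inequality, applied to the indicator of
$B$, gives
$$
D\ge D_n(\beta')\ge\frac12\log\frac1{P_0(B)}-\log2 .
$$
The distance from $B$ is $1$-Lipschitz and vanishes on $B$. Gaussian
concentration therefore implies
$$
E_0\,\mathrm{dist}(Y^n,B)\le\sqrt{2\log(1/P_0(B))}\le2\sqrt{1+D}.
$$
Now $\log W_n$ is a convex function of $Y^n$, and its gradient is $\beta'$ times
the posterior mean of the signal, so $|\nabla\log W_n|^2=\lambda'R$. The tangent
plane at a nearest point of $B$ gives
$$
\log W_n\ge-\log4-\sqrt{\frac{8\lambda'D}{\lambda-\lambda'}}\;
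\mathrm{dist}(Y^n,B).
$$
Take the $P_0$-expectation and use $n|F(\beta')|\le-E_0\log W_n$ to obtain
\eqref{Fupper}.

(c) Since $\log(2m+1)\le2\sqrt m$, the integer $m=\lceil(1+2d)^2f^{-2}\rceil$ is
admissible. By \eqref{mom}, $M_m\le Cm$. Hence $\ell\le Cf^{-6}$.

Now let $m$ attain the minimum in \eqref{ell}, and put $M=M_m$ and
$\xi=\log Z_{0,m}$. Then $E\xi\ge1$ by (a), and by \eqref{mom}
$$
Ee^{|\xi|}\le(2m+1)^d+E_0W_m^2\le e^M .
$$
Take $\theta$ from Lemma~\ref{small} and write $n=jm+r$ with $0\le r<m$. By
\eqref{mom} and Jensen's inequality, $EZ_{0,r}^{-\theta}\le e^{\theta M}$. Then
\eqref{super} and independence give
$$
EZ_{0,n}^{-\theta}\le e^{\theta M}e^{-j\theta/2}
\le e^{\theta M+\theta/2}e^{-\theta n/(2m)}\le2e^{-n/(16\ell)} .
$$
Finally, by Jensen's inequality and \eqref{neg},
$$
(1-\theta)E_0\log W_n\le\log E_0W_n^{1-\theta}\le\log EZ_{0,n}^{-\theta},
$$
so that $F\le-1/(16\ell)$.

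(d) If $f(\beta)>0$, then $F(\beta)<0$ by (c), and $\beta>\beta_c$ by (P1). If
$f(\beta)=0$, then $D_n(\beta)\le d\log(2n+1)$ by (a). Letting $n\to\infty$ in
\eqref{Fupper} shows that $F(\beta')=0$ for all $\beta'<\beta$. Hence
$\beta\le\beta_c$. \qed

\section{The tracking error}

\begin{proposition}\label{track}
(a) Let $\beta>\beta_c$. Then for all $k\le n$
\begin{equation}\label{mse}
E|S_k-\hat S_{k,n}|^2\le C\ell\log\ell,\qquad
E\exp\Bigl(\frac c\ell|S_k-\hat S_{k,n}|\Bigr)\le C\ell^2 .
\end{equation}
(b) For every $\beta>0$,
\begin{equation}\label{elower}
1+e(\beta)\ge c\,(\lambda/f)^{2/d},
\end{equation}
where the right side is infinite if $f=0$.\\
(c) If $0<\beta\le\beta_c$, then $n^{-1}E|S_n-\hat S_{n,n}|^2\to1$.
\end{proposition}

\paragraph{Remark 2:} Since $E|S_n|^2=n$, part (c) says that the images do not
improve on the estimate $0$ to leading order. Part (a) applies both to the filter
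and to the smoother. By Jensen's inequality it also shows that above $\beta_c$ the
whole path is recovered, with
$E\max_{k\le n}|S_k-\hat S_{k,n}|\le C\ell\log(n\ell)$.

\medskip
Two lemmas are needed. The first bounds the excursions of the posterior away from
the true path. Its proof follows a pattern familiar from the localized phase of
pinning models, cf.\ \cite{GT}.

\begin{lemma}\label{excursion}
If $\beta>\beta_c$, then for $1\le a\le b\le n$
$$
P\bigl(S'_k\ne S_k\ \text{for all }k\in[a,b]\bigr)
\le C\ell^2e^{-(b-a)/(32\ell)} .
$$
\end{lemma}

\pf{Proof of Lemma}
On this event, let $s<a$ be the last time before $a$ at which the two paths
agree. Either they next agree at some time $t\in(b,n]$, or they do not agree
again, and then we put $t=n$. Fix $s$, $t$ and one of these two alternatives. Let
$A$ be the total weight of the paths on $[s,t]$ which start at $S_s$ and behave in
the prescribed way.

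Given $S$ and $Y^n$, the probability of this behaviour is at most $A/Z_{s,t}$. In
the first case this follows by conditioning $S'$ on $S'_s=S_s$ and $S'_t=S_t$. In
the second case we condition on $S'_s=S_s$ and use
$\sum_yZ_{s,n}(S_s,y)\ge Z_{s,n}$.

The paths counted in $A$ meet pure noise at all times in $(s,t]$, except possibly
at $t$. Hence $E(A|S)\le e^\lambda$. By \eqref{tail} and the Cauchy--Schwarz
inequality,
$$
E\min\Bigl(1,\frac A{Z_{s,t}}\Bigr)\le E\Bigl(\frac A{Z_{s,t}}\Bigr)^{\theta/2}
\le(EA^\theta)^{1/2}(EZ_{s,t}^{-\theta})^{1/2}\le Ce^{-(t-s)/(32\ell)} .
$$
For each $i\ge1$ there are at most $i+1$ choices with $t-s=b-a+i$. Summing over
$i$ proves the lemma. \qed

\begin{lemma}\label{causal}
For all $n\ge1$ and $\beta>0$, with $D_0=0$,
$$
\frac\lambda2e^{-2\lambda}q_{n,n}\le D_n-D_{n-1}\le\frac\lambda2q_{n,n}.
$$
\end{lemma}

\pf{Proof of Lemma}
Let $\nu$ be the law of $S_n$ given $Y^{n-1}$. Let $o(t)$ be the value of
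$q_{n,n}$ when the spike in the last image alone is given the height $\sqrt t$.
By \eqref{gsv}, applied conditionally on $Y^{n-1}$, the function $o$ is
nondecreasing and $D_n-D_{n-1}=\frac12\int_0^\lambda o(t)\,dt$. It remains to show
that $o(\lambda)\le e^{2\lambda}o(0)$. Put $L_x=\exp(\beta g_x-\lambda/2)$, where
the $g_x$ are new independent standard normal variables. Then
$$
o(\lambda)=E\,\frac{\sum_x\nu_x^2L_x^2}{\sum_y\nu_yL_y}
\le E\sum_{x,y}\nu_x^2\nu_y\frac{L_x^2}{L_y}
\le e^{2\lambda}E\sum_x\nu_x^2=e^{2\lambda}o(0).
$$
We used the convexity of $1/u$ and the bound $E(L_x^2/L_y)\le e^{2\lambda}$. \qed

\pf{Proof of Proposition}
(a) Let $k-\tau$ be the last time $j\le k$ with $S'_j=S_j$. By
Lemma~\ref{excursion},
\begin{equation}\label{tau}
P(\tau>r)\le C\ell^2e^{-r/(32\ell)},\qquad r\ge0,
\end{equation}
and clearly $|S_k-S'_k|\le2\tau$. Since
$S_k-\hat S_{k,n}=E(S_k-S'_k\,|\,S,Y^n)$, the second bound in \eqref{mse} follows
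from Jensen's inequality.

For the first bound take $J=\lceil C_1\ell\log\ell\rceil$, with $C_1$ so large
that \eqref{tau} gives $E(\tau^2;\tau>J)\le1$. On $\{\tau\le J\}$,
$$
|S_k-S'_k|\le\max_{j\le J\wedge k}|S_k-S_{k-j}|
+\max_{j\le J\wedge k}|S'_k-S'_{k-j}| .
$$
Each of $S$ and $S'$ is a simple random walk, so by Doob's inequality each maximum
has second moment at most $4J$. Thus
$$
2E|S_k-\hat S_{k,n}|^2=E|S_k-S'_k|^2\le16J+4 .
$$

(b) We may assume that $e(\beta)<\infty$. The ball of radius $\sqrt{2e(\beta)}$
about $\hat S_{n,n}$ has expected posterior mass at least $1/2$, and it contains
at most $C(1+e(\beta))^{d/2}$ lattice points. By the Cauchy--Schwarz inequality,
$q_{n,n}\ge c(1+e(\beta))^{-d/2}$ for all $n$. Summing the lower bound of
Lemma~\ref{causal} over $n$ gives $f\ge c\lambda(1+e(\beta))^{-d/2}$.

(c) By (P2) the likelihood ratios $W_n$ are uniformly integrable. Convergence in
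$P_0$-probability of functions of $Y^n$ therefore implies convergence in
$P$-probability. Let $\chi_K$ be the projection onto the ball of radius $K$. It is
odd, bounded and continuous, so (P2) gives $E(\chi_K(S_n/\sqrt n)|Y^n)\to0$ in
$L^2(P)$. The $L^2$ norm of $S_n/\sqrt n-\chi_K(S_n/\sqrt n)$ tends to zero as
$K\to\infty$, uniformly in $n$. Hence $E|\hat S_{n,n}|^2=o(n)$, which is the
assertion. \qed

\section{The overlap and the order of the transition}

\begin{proposition}\label{overlap}
(a) The limit $q(\beta)$ exists for all $\beta>0$, and $q=2\,df/d\lambda$. It is
nondecreasing, and it is positive exactly when $\beta>\beta_c$.\\
(b) $q$ is infinitely differentiable on $(\beta_c,\infty)$.\\
(c) Let $d\ge3$. For every $r$, as $u\downarrow0$,
$$
f(\beta_c+u)=o(u^r),\qquad q(\beta_c+u)=o(u^r),\qquad
u^re(\beta_c+u)\to\infty .
$$
\end{proposition}

\paragraph{Remark 3:} In particular $q$ is continuous on $(0,\infty)$, and the
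first order transition of the tree has no counterpart on any $\ZZ^d$. By
Lemma~\ref{causal}, the time average of the causal overlap is asymptotically
between $2f/\lambda$ and $2e^{2\lambda}f/\lambda$. Filtering and smoothing thus
have the same threshold. On the other hand, convexity gives
$q\ge2f/(\lambda-\beta_c^2)$ for $\beta>\beta_c$. So for $d\ge3$ the ratio of the
non-causal to the causal overlap diverges as $\beta\downarrow\beta_c$.

\medskip
The proof rests on a locality property of the posterior. For $1\le m\le k$ put
$$
p_k^{(m)}=\frac{Z_{k-m,k}Z_{k,k+m}}{Z_{k-m,k+m}}\in[0,1].
$$
The law of this variable does not depend on $k$.

\begin{lemma}\label{local}
Let $\mathcal K\subset(\beta_c,\infty)$ be compact. There are constants
$c_{\mathcal K},C_{\mathcal K}>0$ such that for $\beta\in\mathcal K$ and
$m\le k\le n-m$
$$
E\bigl|\mu_n(\gamma_k=S_k)-p_k^{(m)}\bigr|
\le C_{\mathcal K}e^{-c_{\mathcal K}m}.
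$$
\end{lemma}

\pf{Proof of Lemma}
Let $\nu$ be the law of $S_k$ given $Y^n$, and let $\nu'$ be its law given $Y^n$,
$S_{k-m}$ and $S_{k+m}$. By the Markov property of $\mu_n$,
$\nu'(S_k)=p_k^{(m)}$. It is therefore enough to bound $E\|\nu'-\nu\|_1$. Put
$\varphi(x)=\operatorname{sign}(\nu'(x)-\nu(x))$. This function depends only on
$Y^n$ and $S_{k\pm m}$, and so
$$
E\|\nu'-\nu\|_1=E\bigl(\varphi(S_k)-\varphi(S'_k)\bigr).
$$
Let $G$ be the event that $S$ and $S'$ meet both in $[k-m,k]$ and in $[k,k+m]$. On
$G$, exchange the pieces of the two paths between their first and their last
meeting in $[k-m,k+m]$. This is an involution of $G$ which preserves
$\mu_n\otimes\mu_n$, leaves $S_{k\pm m}$ unchanged, and exchanges $S_k$ with
$S'_k$. Hence $G$ contributes zero to the last expectation, and
$E\|\nu'-\nu\|_1\le2P(G^c)$.

Now apply Lemma~\ref{excursion}. The length $\ell$ is bounded on $\mathcal K$,
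because $\ell\le Cf^{-6}$ and $f$ is positive and nondecreasing there. \qed

\pf{Proof of Proposition}
Let first $\beta>\beta_c$. By Lemma~\ref{local}, $q(\beta)$ exists and equals
$\lim_mEp_m^{(m)}$. Integrating \eqref{area} and using dominated convergence, we
see that the increments of $f$ on $(\beta_c,\infty)$ are those of
$\frac12\int q\,d\lambda$.

To prove (b), put $\Delta_m=p_{m+1}^{(m+1)}-p_{m+1}^{(m)}$, so that
\begin{equation}\label{series}
q=Ep_1^{(1)}+\sum_{m\ge1}E\Delta_m .
\end{equation}
On $\mathcal K$ we have $|\Delta_m|\le1$ and
$E|\Delta_m|\le2C_{\mathcal K}e^{-c_{\mathcal K}m}$. The variable $\Delta_m$ is a
function of the path $S$ and of $N\le Cm^{d+1}$ of the variables
$\eta(k,x)=\beta Y(k,x)$. This function does not involve $\beta$, since the terms
$\lambda/2$ cancel in $p_k^{(m)}$. Given $S$, the $\eta(k,x)$ are independent and
normal, with mean $\lambda\one\{S_k=x\}$ and variance $\lambda$. Let
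$\rho_\lambda$ be their joint density.

Every $\lambda$-derivative of $\log\rho_\lambda$ is a sum of $N$ polynomials of
degree at most two in standard normal variables, with coefficients bounded on
$\mathcal K$. The ratio $\partial_\lambda^r\rho_\lambda/\rho_\lambda$ is a fixed
polynomial of degree $r$ in these derivatives, so its $L^2$ norm is at most
$C_{\mathcal K,r}N^r$. By the Cauchy--Schwarz inequality,
$$
\Bigl|\frac{d^r}{d\lambda^r}E\Delta_m\Bigr|
=\Bigl|E\Bigl(\Delta_m\frac{\partial_\lambda^r\rho_\lambda}{\rho_\lambda}\Bigr)\Bigr|
\le C'_{\mathcal K,r}\,m^{r(d+1)}e^{-c_{\mathcal K}m/2}.
$$
The first term of \eqref{series} is smooth for the same reason. The series may
thus be differentiated term by term any number of times. This proves (b), and also
$q=2\,df/d\lambda$ for $\beta>\beta_c$.

Since $f$ is convex in $\lambda$ and vanishes at $0$, for $\beta>\beta_c$ and every
$\delta>0$
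\begin{equation}\label{convex}
0<\frac{2f(\beta)}\lambda\le q(\beta)
\le\frac{2f(\beta\sqrt{1+\delta})}{\delta\lambda}.
\end{equation}
Let $d\ge3$. Proposition~\ref{compare}(c) gives $f\le C|F|^{1/6}$, so the first
assertion of (c) follows from (P3). The second follows from \eqref{convex} with
$\delta=u$, and the third from \eqref{elower}.

Finally, $f$ vanishes for $\beta\le\beta_c$. By (c) it is differentiable, with
derivative zero, at $\beta_c$ as well. The derivatives of the convex functions
$D_n/n$ converge wherever their limit is differentiable. By \eqref{area},
$q(\beta)$ therefore exists and is zero for $0<\beta\le\beta_c$. Monotonicity
follows from the convexity of $f$, and (a) is proved. \qed

\section{Weak signals in one and two dimensions}

For $d=1,2$ we have $\beta_c=0$, so an arbitrarily weak spike can be tracked. The
next result gives the scale on which this happens.

\begin{proposition}\label{weak}
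(a) For $d=1$ and all sufficiently small $\beta$,
$$
c\beta^4\le f\le C\beta^4,\qquad c\beta^2\le q\le C\beta^2,\qquad
c\beta^{-4}\le e(\beta)\le C\beta^{-4}\log^4(1/\beta).
$$
(b) For $d=2$, as $\beta\to0$,
$$
\beta^2\log f\to-\pi,\qquad\beta^2\log q\to-\pi,\qquad
\beta^2\log e(\beta)\to\pi .
$$
\end{proposition}

We need the usual second moment estimate. Put $r_n=\sum_{k=1}^nP(S_{2k}=0)$.

\begin{lemma}\label{second}
If $(e^\lambda-1)r_n\le1-\kappa$ with $\kappa\in(0,1)$, then for all $m$
$$
\log E_0W_m^2\le\lceil m/n\rceil\log(1/\kappa),\qquad
f\le n^{-1}\log(1/\kappa).
$$
\end{lemma}

\pf{Proof of Lemma}
We have $E_0W_m^2=Ee^{\lambda N_m}$, where $N_m$ counts the meetings in $[1,m]$ of
two independent walks. From any pair of starting points, the probability of a
meeting at time $k$ is at most $P(S_{2k}=0)$, by the Cauchy--Schwarz inequality.
Expanding $e^{\lambda N_n}$ in powers of $e^\lambda-1$ gives
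$$
Ee^{\lambda N_n}\le\sum_{j\ge0}\bigl((e^\lambda-1)r_n\bigr)^j\le1/\kappa ,
$$
again from any starting points. The Markov property yields the first bound. The
second follows from $nf\le D_n\le\log EW_n=\log E_0W_n^2$. \qed

\pf{Proof of Proposition}
(a) Here $r_n\le2\sqrt n$. For small $\beta$, Lemma~\ref{second} applies with
$\kappa=1/2$ and $n=\lfloor\beta^{-4}/64\rfloor$. Hence $f\le C\beta^4$ and
$\log E_0W_m^2\le C(1+m\beta^4)$.

For the lower bound fix $m$, and let $\Gamma$ be the sequence of the integers
$\Gamma_j=\lfloor S_{jm}/\sqrt m\rfloor$, $jm\le n$. Its increments have bounded
second moments, so $H(\Gamma)\le Cn/m$. By Chebyshev's inequality, with
probability at least $3/4$ the point $S_k$ lies within $3\sqrt m$ of
$\sqrt m\,\Gamma_{\lfloor k/m\rfloor}$. As in the proof of \eqref{elower}, this
gives
$$
E\sum_xP(S_k=x|\Gamma)^2\ge c/\sqrt m .
$$
The information carried by a Gaussian channel is at most $\lambda/2$ times the
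total variance of its input. Applying this conditionally on $\Gamma$, we get
$$
\frac{\lambda n}2-D_n=I(S;Y^n)\le H(\Gamma)+I(S;Y^n|\Gamma)
\le\frac{Cn}m+\frac{\lambda n}2\Bigl(1-\frac c{\sqrt m}\Bigr).
$$
Thus $f\ge c\lambda/(2\sqrt m)-C/m$. The choice $m=\lceil K\beta^{-4}\rceil$, with
a large constant $K$, gives $f\ge c\beta^4$.

The bounds on $q$ follow from \eqref{convex} with $\delta=1$, and the lower bound
on $e(\beta)$ follows from \eqref{elower}. There is an admissible
$m\le C\beta^{-4}\log(1/\beta)$, and for it $M_m\le C\log(1/\beta)$. Hence
$\ell\le C\beta^{-4}\log^3(1/\beta)$, and \eqref{mse} gives the upper bound on
$e(\beta)$.

(b) Now $r_n\sim\pi^{-1}\log n$. Fix $\eps\in(0,1)$. For small $\beta$,
Lemma~\ref{second} applies with $n=\lfloor e^{(\pi-\eps)/\lambda}\rfloor$ and
$\kappa=\eps/(2\pi)$. Hence $\limsup\lambda\log f\le-\pi$.

Next use \eqref{Fupper} with $\lambda'=(1-\eps)\lambda$ and $n=\lceil1/f\rceil$.
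By \eqref{sandwich} we obtain, for small $\beta$,
$$
\bigl|F(\beta\sqrt{1-\eps})\bigr|\le C_\eps f\log(1/f).
$$
By (P4), $\liminf\lambda\log f\ge-\pi/(1-\eps)$. Since $\eps$ is arbitrary,
$\lambda\log f\to-\pi$. The limit for $q$ follows from \eqref{convex} on letting
first $\beta$ and then $\delta$ tend to zero. The bound
$\liminf\lambda\log e(\beta)\ge\pi$ follows from \eqref{elower}.

Finally, $m=\lceil e^{(\pi+\eps)/\lambda}\rceil$ is admissible for small $\beta$,
and Lemma~\ref{second} gives $M_m\le C_\eps e^{2\eps/\lambda}$. Therefore
$\ell\le C_\eps e^{(\pi+5\eps)/\lambda}$, and \eqref{mse} shows that
$\limsup\lambda\log e(\beta)\le\pi$. \qed

We end by restating Proposition~\ref{track} as a result on the polymer. Let
$\bar\gamma_n$ be the mean of the endpoint under $\mu_n$. By \eqref{bayes} and
\eqref{mse}, for every $\beta>\beta_c$
$$
\sup_nE_0\Bigl(W_n\,\mu_n\bigl(|\gamma_n-\bar\gamma_n|>r\bigr)\Bigr)
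\le C\ell^2e^{-cr/\ell}.
$$
So under the size-biased environment the endpoint is confined to a single region
of bounded size, throughout the low temperature phase. The corresponding statement
without the factor $W_n$ is the favorite region conjecture (cf.\ \cite{Co},
\cite{BC}). Our argument does not settle it, since Lemma~\ref{excursion} relies on
the planted path as a reference to which the polymer returns.

\begin{thebibliography}{99}

\bibitem{ACHZ} E. Arias-Castro, E. J. Cand\`es, H. Helgason and O. Zeitouni,
Searching for a trail of evidence in a maze, \emph{Ann. Statist.} 36 (2008).

\bibitem{BC} E. Bates and S. Chatterjee, The endpoint distribution of directed
polymers, \emph{Ann. Probab.} 48 (2020).

\bibitem{BL} Q. Berger and H. Lacoin, The high-temperature behavior for the
directed polymer in dimension $1+2$, \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} 53 (2017).

\bibitem{Bi} M. Birkner, A condition for weak disorder for directed polymers in
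random environment, \emph{Electron. Commun. Probab.} 9 (2004).

\bibitem{CH} P. Carmona and Y. Hu, On the partition function of a directed polymer
in a Gaussian random environment, \emph{Probab. Theory Related Fields} 124 (2002).

\bibitem{Co} F. Comets, \emph{Directed Polymers in Random Environments}, Lecture
Notes in Math. 2175, Springer, 2017.

\bibitem{CV} F. Comets and V. Vargas, Majorizing multiplicative cascades for
directed polymers in random media, \emph{ALEA} 2 (2006).

\bibitem{CY} F. Comets and N. Yoshida, Directed polymers in random environment are
diffusive at weak disorder, \emph{Ann. Probab.} 34 (2006).

\bibitem{GT} G. Giacomin and F. L. Toninelli, The localized phase of disordered
copolymers with adsorption, \emph{ALEA} 1 (2006).

\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u, Mutual information and minimum
mean-square error in Gaussian channels, \emph{IEEE Trans. Inform. Theory} 51
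(2005).

\bibitem{JL1} S. Junk and H. Lacoin, Strong disorder and very strong disorder are
equivalent for directed polymers, arXiv preprint, 2024.

\bibitem{JL2} S. Junk and H. Lacoin, Coincidence of critical points for directed
polymers for general environments and random walks, arXiv preprint, 2025.

\bibitem{KL} S. W. P. Kim and A. Lamacraft, The planted directed polymer:
inferring a random walk from noisy images, arXiv preprint, 2024.

\bibitem{La1} H. Lacoin, New bounds for the free energy of directed polymers in
dimension $1+1$ and $1+2$, \emph{Comm. Math. Phys.} 294 (2010).

\bibitem{La2} H. Lacoin, The localization transition for the directed polymer in a
random environment is smooth, arXiv preprint, 2025.

\bibitem{YC} A. L. Yuille and J. M. Coughlan, Fundamental limits of Bayesian
inference: order parameters and phase transitions for road tracking, \emph{IEEE
Trans. Pattern Anal. Mach. Intell.} 22 (2000).

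\bibitem{Za} M. Zakai, On mutual information, likelihood ratios, and estimation
error for the additive Gaussian channel, \emph{IEEE Trans. Inform. Theory} 51
(2005).

\end{thebibliography}

\end{document}
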